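\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof that\\ 7-Connected Graphs are 4-Ordered}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A graph is $4$-ordered if any four of its vertices can be visited by a cycle in any prescribed order. McCarty, Wang, and Yu proved that every $7$-connected graph has this property, and $7$ is best possible. We give a short proof of their theorem from Menger's Theorem, the Two Paths Theorem, and Euler's Formula.
\end{abstract}

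\textbf{Keywords:} $k$-ordered graphs; connectivity; disjoint paths; cycles

\section{Introduction}

By a theorem of Dirac \cite{Dirac}, any $k\ge 2$ vertices of a $k$-connected graph lie on a common cycle. Ng and Schultz \cite{NgSchultz} began the study of cycles that must also meet the given vertices in a given order. As in \cite{Faudree}, call a graph \textit{$k$-ordered} if every sequence of $k$ distinct vertices appears, in order, on some cycle. Let $f(k)$ be the least connectivity that forces a graph to be $k$-ordered. The linkage theorem of Thomas and Wollan \cite{TW} gives $f(k)\le 10k$.

The order first matters when $k=4$, and Faudree \cite{Faudree} asked for the value of $f(4)$. A lower bound comes from a construction of Ellingham, Plummer, and G.~Yu.

\begin{theorem}\label{lower}\cite{EPY}
Some $6$-connected graph has a sequence of four distinct vertices that no path visits in order. In particular, $f(4)\ge 7$.
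\end{theorem}

McCarty, Wang, and X.~Yu proved the matching upper bound. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}\label{main}\cite{MWY}
If $a,b,c,d$ are distinct vertices of a $7$-connected graph, then some cycle passes through $a,b,c,d$ in this order.
\end{theorem}

The proof in \cite{MWY} is the only earlier one we know. It uses the corresponding theorem for paths \cite{EPY}, which in turn rests on a structure theorem of X.~Yu \cite{Yu}. Liu, Rolek, and G.~Yu \cite{LRY} adapted the method of \cite{MWY} to subdivisions of a triangle with a pendant edge, and pointed out that it can also give a self-contained proof of the path theorem. Stephens and Ye \cite{SY} then obtained the sharp bound for such subdivisions, using a lemma from \cite{LRY}. Our proof uses none of these results, and the path theorem is a corollary of it.

\subsection*{Proof Overview}
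The overall plan is that of \cite{MWY}. In a counterexample, one deletes a cycle $C$ through $a,b$ and a cycle $D$ through $c,d$, shows that the remaining vertices form a planar graph, and examines the edges of its outer cycle. The simplification lies in how these steps are carried out.

In Section~\ref{avoid} we prove two consequences of Menger's Theorem about the vertices that a cycle through $a$ and $b$ can avoid. They replace the ``separating pairs'' of \cite{MWY} and the case analysis that goes with them. Section~\ref{twopaths} states the Two Paths Theorem.

In Section~\ref{frames} we find $C$ and $D$, using the six paths from \cite[Lemma 4.3]{MWY}, and we make a connected set $H$ outside them as large as possible. This is a standard device for finding non-separating paths; see \cite{CGY,KO}. It replaces the ``skeletons'' of \cite{MWY} and their four-stage optimization. In Section~\ref{conn} a single lemma deals with all the small cuts that we meet afterwards. We never need $H$ to be $3$-connected.

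In Section~\ref{final} we apply the Two Paths Theorem after contracting $C-a$ and $D-d$, rather than deleting $C$ and $D$. This puts all neighbors of $C$ and $D$ on the outer cycle of $H$ at once, so no lemmas on $3$-planar graphs are needed. An edge count then takes the place of discharging.

\subsection*{Notation}
Graphs are finite and simple, and we often identify a path or cycle with its vertex set. For a set $X$ of vertices, $N(X)$ is the set of \textit{neighbors} of $X$, that is, vertices outside $X$ that are adjacent to a vertex of $X$. We say that $X$ is \textit{adjacent to} each of its neighbors, and to each set containing one. A set is \textit{connected} if it is non-empty and induces a connected subgraph. The \textit{components} of a set are its maximal connected subsets. To add a \textit{copy} of a vertex is to add a new vertex with the same neighbors. If $C$ is a cycle through $a$ and $b$, its \textit{sides} are the two paths in $C$ with ends $a$ and $b$.

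\section{Avoidable Vertices}\label{avoid}

In this section, $a$ and $b$ are distinct non-adjacent vertices of a graph $K$, and $C$ is a cycle of $K$ through $a$ and $b$.

\begin{definition}
A vertex of $K$ is \textit{avoidable} if some cycle of $K$ through $a$ and $b$ does not contain it. A \textit{region} of $K$ is a component of the set of avoidable vertices.
\end{definition}

\begin{lemma}\label{region}
Every neighbor of a region $X$ lies on $C$, and each side of $C$ contains at most two neighbors of $X$.
\end{lemma}
\begin{proof}
The neighbors of $X$ are not avoidable, so they lie on $C$. Suppose that three of them, $p,q,r$, occur in this order from $a$ to $b$ on a side $P$. Then $K-q$ has no cycle through $a$ and $b$. By Menger's Theorem, there is a vertex $q'\notin\{a,b\}$ such that $\{q,q'\}$ separates $a$ from $b$. The vertex $q'$ lies on the other side of $C$ and is not avoidable, so $q'\notin P\cup X$. But now we can go from $a$ along $P$ to $p$, through $X$ to $r$, and along $P$ to $b$, missing both $q$ and $q'$. This is a contradiction.
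\end{proof}

The next lemma plays the role of \cite[Lemma 2.3(i)]{MWY}.

\begin{lemma}\label{twist}
Let $w$ and $x$ be distinct vertices of a region $X$, and suppose that no cycle through $a$ and $b$ avoids both $w$ and $x$. Then $K$ has a path from $w$ to $x$ through $w,a,b,x$ in order, and a path from $x$ to $w$ through $x,a,b,w$ in order.
\end{lemma}
\begin{proof}
Add a copy $a'$ of $a$ and a copy $b'$ of $b$. Suppose that a set $S$ of at most two vertices meets every path from $\{a,a',x\}$ to $\{b,b',w\}$. For each $v\in X$, a cycle of $K-v$ through $a$ and $b$ gives two disjoint paths from $\{a,a'\}$ to $\{b,b'\}$ that miss $v$. As $S$ meets both, $v\notin S$. Thus $S$ is disjoint from $X$, although $X$ contains a path from $x$ to $w$. This is a contradiction.

So by Menger's Theorem there are three disjoint paths from $\{a,a',x\}$ to $\{b,b',w\}$. Identify $a'$ with $a$ and $b'$ with $b$. If one of the paths joined $x$ to $w$, the other two would form a cycle through $a$ and $b$ avoiding $w$ and $x$. Hence the paths join $w$ to $a$, $a$ to $b$, and $b$ to $x$, and their union is the first required path. The second is obtained by exchanging $w$ and $x$.
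\end{proof}

\section{The Two Paths Theorem}\label{twopaths}

We need the following special case of the theorem of Seymour \cite{Seymour} and Thomassen \cite{Thomassen}.

\begin{theorem}\label{2link}
Let $s_1,s_2,t_1,t_2$ be distinct vertices of a graph $G$, and suppose that every connected subset of $V(G)\setminus\{s_1,s_2,t_1,t_2\}$ has at least four neighbors. Then either $G$ has disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$, or $G$ can be drawn without crossings in a closed disc with $s_1,s_2,t_1,t_2$ on the boundary.
\end{theorem}

A $6$-connected graph satisfies the hypothesis and is not planar, so in such a graph the two paths always exist. This was first proved by Jung \cite{Jung}.

\section{Frames}\label{frames}

From here to the end of Section~\ref{final}, suppose that Theorem~\ref{main} fails for a $7$-connected graph $G_0$ and vertices $a,b,c,d$. We call these four vertices \textit{terminals}, and we call a cycle through $a,b,c,d$ in this order an \textit{ordered cycle}.

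At most one of $ab,bc,cd,da$ is an edge of $G_0$. Indeed, two disjoint such edges would extend to an ordered cycle by Jung's theorem. Two incident ones, say $ab$ and $bc$, would also extend to one, because the $2$-connected graph $G_0-b$ has a path from $c$ to $a$ through $d$. Let $G$ be obtained from $G_0$ by deleting this one edge if it exists. Then $G$ has no ordered cycle. Since the deletion does not change the neighbors of any non-terminal, the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item $G$ is $6$-connected, and none of $ab,bc,cd,da$ is an edge of $G$.
\item Every non-terminal has degree at least $7$, and $|N(X)|\ge 7$ for every non-empty set $X$ of non-terminals with $X\cup N(X)\ne V(G)$.
\end{enumerate}

\begin{definition}
A \textit{frame} is a triple $(C,D,H)$ such that
\begin{enumerate}
\item $C$ and $D$ are disjoint cycles of $G$ with $a,b\in C$ and $c,d\in D$,
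\item $H$ is a connected set disjoint from $C\cup D$, and
\item $H$ contains two disjoint connected sets, one adjacent to both $a$ and $b$, and the other adjacent to both $c$ and $d$.
\end{enumerate}
\end{definition}

\begin{lemma}
After exchanging the names of $b$ and $d$ if necessary, $G$ has a frame.
\end{lemma}
\begin{proof}
Add two copies of each terminal. The graph remains $6$-connected, so it has six disjoint paths from $a,c$ and their copies to $b,d$ and their copies. In $G$ these are six paths whose interiors are non-empty, pairwise disjoint, and free of terminals. For some $k$, there are $k$ of them from $a$ to $b$, $k$ from $c$ to $d$, $3-k$ from $a$ to $d$, and $3-k$ from $c$ to $b$. If $k\in\{1,2\}$, then four of them form an ordered cycle. So, exchanging $b$ and $d$ if necessary, $k=3$.

Take a shortest path in the connected graph $G-\{a,b,c,d\}$ from the three $a$--$b$ paths to the three $c$--$d$ paths. It meets exactly one path of each kind. Let $H$ be its union with the interiors of these two paths. The other four paths form $C$ and $D$.
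\end{proof}

Fix a frame $(C,D,H)$ with $|H|$ maximum. Our assumptions are unchanged if we rename $(a,b,c,d)$ as $(b,a,d,c)$, or if we rename it as $(d,c,b,a)$ and exchange $C$ with $D$. All appeals to symmetry below refer to these two operations.

A \textit{link} is a path with one end on $C$, the other end on $D$, and no other vertex in $C\cup D$.

\begin{lemma}\label{links}
\leavevmode
\begin{enumerate}
\item A link with ends $a$ and $d$ meets every link.
\item If $F\subseteq H$ is connected and adjacent to all four terminals, then every link disjoint from $F$ has ends $a,c$ or ends $b,d$. This applies in particular to $F=H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a link from $a$ to $d$ is disjoint from a link with ends $p\in C$ and $q\in D$. As $p\ne a$, the cycle $C$ contains a path from $a$ to $p$ through $b$ (possibly $p=b$). Likewise $D$ contains a path from $q$ to $d$ through $c$. These two paths and the two links form an ordered cycle. This proves (i).

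For (ii), there are links from $a$ to $d$ and from $b$ to $c$ with interiors in $F$. By (i) and symmetry, a link disjoint from $F$ shares an end with each of them.
\end{proof}

\begin{lemma}\label{spanning}
\leavevmode
\begin{enumerate}
\item Every cycle through $a$ and $b$ in $G[V(C)]$ contains all of $V(C)$.
\item $V(G)=C\cup D\cup H$.
\item Every terminal has at least three neighbors in $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be the component of the graph $G-(D\cup H)$ that contains $C$, and suppose that $K$ has a region $X$. If some $x\in X$ were adjacent to $H$, then a cycle $C'$ through $a$ and $b$ in $K-x$ would give a frame $(C',D,H\cup\{x\})$, contrary to the choice of $H$. So $X$ has no neighbor in $H$. By Lemma~\ref{links}(ii), its only possible neighbors on $D$ are $c$ and $d$. By Lemma~\ref{region}, it has at most four neighbors in $K$. Thus $|N(X)|\le 6$, contrary to (G2).

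Hence no vertex of $K$ is avoidable, which gives $V(K)=V(C)$ and proves (i). A vertex outside $C\cup D\cup H$ is therefore not adjacent to $C$, nor to $D$ by symmetry, nor to $H$ by maximality. Since $G$ is connected, (ii) follows.

By (G1) and (i), no chord of $C$ is incident with $a$. By Lemma~\ref{links}(ii), $a$ has at most one neighbor on $D$. Since $a$ has degree at least six, it has at least three neighbors in $H$. The other terminals are symmetric.
\end{proof}

\section{Connectivity Properties of the Frame}\label{conn}

\begin{definition}
For disjoint connected sets $Y,Y'\subseteq H$, write $Y\to Y'$ if $G[V(C)]$ has a path that starts at a neighbor of $Y$, visits $a$ and then $b$, and ends at a neighbor of $Y'$. The path may start at $a$ or end at $b$. The pair $Y,Y'$ is \textit{reversible} if both $Y\to Y'$ and $Y'\to Y$.
\end{definition}

A reversible pair stays reversible when its members are enlarged to disjoint connected subsets of $H$.

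\begin{lemma}\label{reversible}
The two sets of a reversible pair cannot both be adjacent to $D$.
\end{lemma}
\begin{proof}
Suppose that $Y,Y'$ is a reversible pair with both sets adjacent to $D$. Since $H$ is connected, we may enlarge them until $Y\cup Y'=H$. Then each of $c$ and $d$ is adjacent to $Y$ or $Y'$, say $d$ to $Y$. If $d$ is the only neighbor of $Y'$ on $D$, then $Y$ is adjacent to $c$, and we exchange the names of $Y$ and $Y'$. In either case, $Y$ is now adjacent to $d$ and $Y'$ is adjacent to some $q\in D-d$. Go from $d$ through $Y$, along a path witnessing $Y\to Y'$, through $Y'$ to $q$, and along $D$ through $c$ to $d$. This is an ordered cycle, a contradiction.
\end{proof}

The following lemma is the main step of the proof.

\begin{lemma}\label{cuts}
Let $A\subseteq H$ be connected. Let $S\subseteq H\cup D$ be a set of at most two vertices that contains an end of every edge between $A$ and $(H\setminus A)\cup D$. Then $A\subseteq S$, and $A$ has at most two neighbors on each side of $C$.
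\end{lemma}
\begin{proof}
Choose a counterexample $(A,S)$ with $|A|$ maximum. Then:
\begin{enumerate}[label=(\arabic*)]
\item Every component $A'$ of $H\setminus A$ is adjacent to $D$.
\item For every $s\in H\setminus A$, the component $A''$ of $H\setminus\{s\}$ that contains $A$ is adjacent to $D$.
\end{enumerate}
Indeed, $A\cup A'$ and $A''\cup\{s\}$ are connected because $H$ is. If (1) failed, then $(A\cup A',S)$ would be a larger counterexample. If (2) failed, then $(A''\cup\{s\},\{s\})$ would be one.

Let $K$ be obtained from $G[V(C)\cup A]$ by contracting $A$ to a vertex $w$. Since $C$ avoids $w$, some region of $K$ contains $w$. Write this region as $\{w\}\cup W$, where $W\subseteq V(C)\setminus\{a,b\}$.

We claim that $N(W)\subseteq C\cup A$. By Lemma~\ref{links}(ii), $W$ is not adjacent to $D$. So, by Lemma~\ref{spanning}(ii), we need only rule out an edge $xy$ with $x\in W$ and $y\in H\setminus A$. Suppose there is one. By Lemma~\ref{spanning}(i), we may apply Lemma~\ref{twist} to $w$ and $x$, and it shows that the pair $A,\{y\}$ is reversible. Now contract $A$ to $w$ in $G[H]$, and consider the paths in this graph from $\{w,y\}$ to the set of vertices adjacent to $D$ (which includes $w$ if $A$ is adjacent to $D$). By (1), the vertex $w$ does not meet them all. By (2), no other vertex does. So by Menger's Theorem two of these paths are disjoint. They enlarge $A,\{y\}$ to a reversible pair with both sets adjacent to $D$, contrary to Lemma~\ref{reversible}. This proves the claim.

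Let $X=(A\cup W)\setminus S$. By the claim and the hypothesis on $S$, every neighbor of $X$ lies in $S$ or is a neighbor of the region $\{w\}\cup W$ in $K$. So $|N(X)|\le 6$ by Lemma~\ref{region}. Moreover, $X$ contains no terminal, and $X\cup N(X)$ misses the non-empty set $D\setminus S$. Hence $X=\emptyset$ by (G2). That is, $A\subseteq S$ and $W=\emptyset$. Now $\{w\}$ is a region, so by Lemma~\ref{region} the set $A$ has at most two neighbors on each side of $C$. Thus $(A,S)$ is not a counterexample.
\end{proof}

\begin{proposition}\label{properties}
\leavevmode
\begin{enumerate}
\item Every connected set $Y\subseteq H$ has at least three neighbors outside $C$, and at least three neighbors outside $D$.
\item $G[H]$ is $2$-connected.
\item If $uv$ is an edge of $G[H]$, then at most six edges join $\{u,v\}$ to $C$, and at most six join $\{u,v\}$ to $D$.
\end{enumerate}
\end{proposition}
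\begin{proof}
By symmetry, it suffices to prove (i) and (iii) for $C$.

If (i) fails, then Lemma~\ref{cuts} applies with $A=Y$ and $S=N(Y)\setminus C$. It gives $Y\subseteq N(Y)$, which is absurd.

For (ii), note that $|H|\ge 3$ by Lemma~\ref{spanning}(iii), and suppose that $s$ is a cut vertex of $G[H]$. One of the two sets in part (iii) of the definition of a frame misses $s$. So by symmetry we may assume that a component $Y$ of $H\setminus\{s\}$ is adjacent to both $a$ and $b$. Let $Y'$ be another component. By (i), each of $Y$ and $Y'$ has at least two neighbors on $D$ and at least two on $C$. Since $Y$ is adjacent to $a$ and $Y'$ to $C-a$, we have $Y\to Y'$. Since $Y'$ is adjacent to $C-b$ and $Y$ to $b$, we have $Y'\to Y$. This contradicts Lemma~\ref{reversible}.

For (iii), Lemma~\ref{cuts} with $A=S=\{u,v\}$ shows that $\{u,v\}$ has at most two neighbors on each side of $C$. So if seven edges join $\{u,v\}$ to $C$, then some side has two vertices $p$ and $q$ that are each adjacent to both $u$ and $v$. One of the two paths in $C$ between $p$ and $q$ contains $a$ and $b$, so the pair $\{u\},\{v\}$ is reversible. By (ii) and Lemma~\ref{spanning}(iii), $G[H]$ has two disjoint paths from $\{u,v\}$ to neighbors of $d$. This again contradicts Lemma~\ref{reversible}.
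\end{proof}

\section{Counting and Proof of Theorem \ref{main}}\label{final}

\begin{lemma}\label{planar}
The graph $G[H]$ has a plane drawing whose outer cycle contains every vertex of $H$ that is adjacent to $C\cup D$.
\end{lemma}
\begin{proof}
Let $G'$ be obtained from $G$ by contracting $C-a$ to a vertex $b^*$ and $D-d$ to a vertex $c^*$. Then $V(G')=H\cup\{a,b^*,c^*,d\}$. By Lemma~\ref{links}(i), $G'$ does not have disjoint paths from $a$ to $d$ and from $b^*$ to $c^*$.

We check that every connected set $Y\subseteq H$ has at least four neighbors in $G'$. If $Y$ is adjacent to neither $b^*$ nor $c^*$, this follows from (G2). If $Y$ is adjacent to exactly one of them, then Proposition~\ref{properties}(i) gives three further neighbors. If $Y$ is adjacent to both, take a path from $a$ to $d$ with interior in $H$. By the previous paragraph this path meets $Y$, and so it contains two further neighbors of $Y$.

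By Theorem~\ref{2link}, $G'$ can be drawn in a disc with $a,b^*,c^*,d$ on the boundary. These four vertices lie in the outer face of the resulting drawing of $G[H]$, so all their neighbors in $H$ lie on the boundary of that face. This boundary is a cycle by Proposition~\ref{properties}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z$ be the outer cycle given by Lemma~\ref{planar}. For $v\in H$, let $m(v)$ be the number of neighbors of $v$ in $C\cup D$. Thus $m(v)=0$ unless $v\in Z$.

We claim that $m(u)+m(v)\le 6$ for every edge $uv$ of $Z$. By Proposition~\ref{properties}(iii), we may assume that $\{u,v\}$ is adjacent to both $C$ and $D$. By Lemma~\ref{spanning}(iii), each terminal has at least three neighbors on $Z$, so the path $Z-\{u,v\}$ is adjacent to all four terminals. By Lemma~\ref{links}(ii), whenever $p\in C$ and $q\in D$ are neighbors of $\{u,v\}$, the pair $(p,q)$ is $(a,c)$ or $(b,d)$. Hence $\{u,v\}$ has just one neighbor on each cycle, and $m(u)+m(v)\le 4$. This proves the claim.

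Summing over the edges of $Z$ gives $\sum_{v\in H}m(v)\le 3|Z|$. By Euler's Formula, $G[H]$ has at most $3|H|-3-|Z|$ edges. Therefore
\[
7|H|\le\sum_{v\in H}\deg_G(v)\le 2\bigl(3|H|-3-|Z|\bigr)+3|Z|=6|H|+|Z|-6<7|H|,
\]
a contradiction.
\end{proof}

\section{Concluding Remarks}

Once the frame has been found and the terminals are known to have degree at least six, the connectivity of $G$ is used essentially only through (G2). The value $7$ is needed three times: for the sets with at most $4+2$ neighbors in Lemmas~\ref{spanning} and~\ref{cuts}, and for the degrees in the final count. Only sets of non-terminals are involved. This is why an edge between consecutive terminals can simply be deleted, whereas \cite{MWY} handles such an edge with the path theorem of \cite{EPY}.

Separating pairs are also a main tool in \cite{LRY}, and hence in \cite{SY}. It would be interesting to know whether Lemmas~\ref{region} and~\ref{twist} shorten those proofs in the same way.

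\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{CGY} G. Chen, R. J. Gould, and X. Yu, Graph connectivity after path removal, \textit{Combinatorica} 23 (2003), 185--203.

\bibitem{Dirac} G. A. Dirac, In abstrakten Graphen vorhandene vollst\"andige 4-Graphen und ihre Unterteilungen, \textit{Math. Nachr.} 22 (1960), 61--85.

\bibitem{EPY} M. N. Ellingham, M. D. Plummer, and G. Yu, Linkage for the diamond and the path with four vertices, \textit{J. Graph Theory} 70 (2012), 241--261.

\bibitem{Faudree} R. J. Faudree, Survey of results on $k$-ordered graphs, \textit{Discrete Math.} 229 (2001), 73--87.

\bibitem{Jung} H. A. Jung, Eine Verallgemeinerung des $n$-fachen Zusammenhangs f\"ur Graphen, \textit{Math. Ann.} 187 (1970), 95--103.

\bibitem{KO} K. Kawarabayashi and K. Ozeki, Non-separating subgraphs after deleting many disjoint paths, \textit{J. Combin. Theory Ser. B} 101 (2011), 54--59.

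\bibitem{LRY} R. Liu, M. Rolek, and G. Yu, Fat-triangle linkage and kite-linked graphs, arXiv:1906.09197.

\bibitem{MWY} R. McCarty, Y. Wang, and X. Yu, 7-connected graphs are 4-ordered, \textit{J. Combin. Theory Ser. B} 141 (2020), 115--135; arXiv:1808.05124.

\bibitem{NgSchultz} L. Ng and M. Schultz, $k$-ordered Hamiltonian graphs, \textit{J. Graph Theory} 24 (1997), 45--57.

\bibitem{Seymour} P. D. Seymour, Disjoint paths in graphs, \textit{Discrete Math.} 29 (1980), 293--309.

\bibitem{SY} C. Stephens and D. Ye, Connectivity for kite-linked graphs, arXiv:1912.02873.

\bibitem{TW} R. Thomas and P. Wollan, An improved linear edge bound for graph linkages, \textit{European J. Combin.} 26 (2005), 309--324.

\bibitem{Thomassen} C. Thomassen, 2-linked graphs, \textit{European J. Combin.} 1 (1980), 371--378.

\bibitem{Yu} X. Yu, Disjoint paths in graphs I, II, III, \textit{Ann. Comb.} 7 (2003), 89--103, 105--126, 229--246.

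\end{thebibliography}

\end{document}
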